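\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Almost dense trajectories in slow-fast Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Hamiltonian systems with $m\ge2$ fast and $d\ge1$ slow degrees of freedom. The ratio of the time scales is $\e$, and the fast subsystem is a perturbation of size $\mu$ of a convex integrable one.

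We prove that generically, for every $\delta>0$ and all sufficiently small $\mu$ and $\e/\mu$, there is a trajectory which is $\delta$-dense in the whole energy surface, fast variables included. The time it needs has the optimal order $\e^{-1}$. This is an asymptotic form of the quasi-ergodic hypothesis. No horseshoe or splitting of separatrices is assumed, and the perturbation may be real analytic.

The result follows from a shadowing theorem for convex combinations of two explicit vector fields. For $m=2$ and $\mu^{3/2}\le\e\ll\mu$ we show that no other slow motions occur.
\end{abstract}

\section{Introduction}

This paper concerns the Hamiltonian and the symplectic form
\[
H=H_0(I,z)+\mu H_1(\f,I,z),\qquad \Omega=dI\wedge d\f+\frac1\e\,dv\wedge du .
\]
Here $(\f,I)\in\T^m\times\R^m$, with $\T=\R/2\pi\Z$ and $m\ge2$, are the variables of the fast subsystem, and $z=(u,v)\in\R^{2d}$ are the slow ones. With $S(u,v)=(v,-u)$, the equations of motion read
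\begin{equation}\label{full}
\dot\f=\pa_IH,\qquad \dot I=-\mu\,\pa_\f H_1,\qquad \dot z=\e S\nabla_zH .
\end{equation}
The system with $\e=0$ is called \emph{frozen}. Averaging over $\f$ predicts that the actions $I$ are adiabatic invariants and that $z$ follows the Hamiltonian flow of $H_0(I,\cdot)$. We ask how much of the energy surface a true trajectory can visit.

With one fast and one slow degree of freedom it can visit very little: under a twist condition the action is almost conserved for all time \cite{Ar}. With several fast frequencies the slow motion carries the system through resonances. A trajectory may be captured by one of them, and its actions then change by an amount of order one. Neishtadt developed the theory of such a passage, see \cite{NV,Ne}, and repeated passages are regarded there as a source of large-scale chaos. Dolgopyat \cite{Do} studied repeated passages rigorously for a class of systems with periodic fast motion.

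A different approach uses chaos in the frozen system. Extending \cite{GT}, Br\"annstr\"om and Gelfreich \cite{BG} assumed a family of horseshoes and showed that $z$ can follow, in any order, the Hamiltonian flows of the actions of the periodic orbits. Bolotin \cite{Bo} obtained related results near a homoclinic set. Our starting point is the theorem of Br\"annstr\"om, de Simone and Gelfreich \cite{BSG}: if zero is interior to the convex hull of the gradients of these actions, then $z$ can trace any curve. That theorem leaves three questions. The horseshoes have to be assumed. The convex hull condition fails whenever $H$ depends on $v$ only through a kinetic energy $|v|^2/2$. Finally, the trajectories stay near the horseshoes, which are a thin part of the energy surface. The transitive laminations of Nassiri and Pujals \cite{NP} and of Paradela \cite{Pa} are likewise built over a given hyperbolic set.

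Our main result, Theorem~\ref{T1}, gives a trajectory that is $\delta$-dense in the entire energy surface, for generic $H_0$ and $H_1$ and for all $m\ge2$ and $d\ge1$. For nearly integrable systems with a single time scale, results of this type were obtained in two and a half or three degrees of freedom. Kaloshin and Zhang \cite{KZ} treat cusp-generic smooth perturbations, while Marco and Sabbagh \cite{MS} and Guardia and Kaloshin \cite{GK} construct special smooth ones. In the slow-fast setting we allow any dimension and analytic perturbations, exclude no parameters from the region $\e\ll\mu\ll1$, and obtain the optimal order of time. For $m=2$ the condition on the perturbation is explicit. In that case the frozen system has no Arnold diffusion at all, since KAM tori divide its energy levels.

The trajectories undergo a long prescribed sequence of captures. We regard a capture as an obstacle problem. Put $q=\e\f$, with $\f$ lifted to $\R^m$. During a capture by the resonance $k\cdot\pa_IH_0=0$, the function $k\cdot q$ has a flat maximum. We therefore minimise the action under one-sided constraints $k\cdot q\le c$. On the macroscopic scale the minimiser is pressed against these ceilings and so performs the captures. A shift of $c$ by $O(\e)$ puts the ceiling at a phase where the resonant force is incompatible with a maximum of $k\cdot q$. The minimiser then never touches the ceiling and is a true trajectory. The action is indefinite in $z$, so we first eliminate $z$. We then make the remaining quadratic form positive by inserting many very short captures.

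Constrained minimisation is a standard tool in Arnold diffusion, going back to Mather \cite{Ma} and Bessi \cite{Be}. The elimination of $z$ is a reduction in the spirit of \cite{AZ}. The passage from recurrence to controllability is due to Lobry \cite{Lo}, and similar ideas are used for diffusion in \cite{GLS,Pa}. The proof of Theorem~\ref{T3} borrows Nekhoroshev's geometry of resonances \cite{Nk}.

Section~\ref{S2} contains the assumptions, the theorems and an example. Section~\ref{S3} introduces chains of captures. In Section~\ref{S4} we state two lemmas about chains and deduce Theorems~\ref{T1} and~\ref{T2}. The remaining proofs are in Section~\ref{S5}.

\section{Set-up and Statement of the Results}\label{S2}

Write $\omega=\pa_IH_0$ and $A=\pa_I^2H_0$.

\begin{enumerate}
\item[{\bf[B1]}] The function $H_0$ is $C^\infty$, tends to $+\infty$ at infinity and attains $0$ as a regular value. The matrix $A$ is positive definite everywhere, and $\omega(0,z)=0$ for all $z$.
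\end{enumerate}

Set
\[
\Sigma=\{H_0=0\},\qquad M=\Sigma\cap\{I\ne0\},\qquad D=\{z:H_0(0,z)<0\},\qquad n=\omega/|\omega| .
\]
The set $M$ is open and dense in the compact manifold $\Sigma$, and $(n,z)$ maps it diffeomorphically onto $\mathbb S^{m-1}\times D$.

\begin{definition}
For $w\in\R^m\setminus\{0\}$ and $z\in D$ the \emph{action} is
\[
J(w,z)=\max\{w\cdot I:\ H_0(I,z)\le0\}.
\]
\end{definition}

For a primitive integer vector $w$, the number $2\pi J(w,z)$ equals $\oint I\,d\f$ over an unperturbed periodic orbit of zero energy in the homology class $w$. Thus $J$ corresponds to the actions of \cite{BG,BSG}.

A prime will denote differentiation in the slow time $\tau=\e t$. The \emph{averaged field} and the \emph{guiding field} on $M$ are
\[
X=(0,\,S\nabla_zH_0),\qquad Y=(\xi_*,\,S\nabla_zH_0).
\]
Here, with $\beta=X\omega$ the derivative of $\omega$ along $X$, the vector $\xi_*$ is determined by
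\begin{equation}\label{xi}
\omega\cdot\xi_*=0,\qquad A\xi_*+\beta\in\R\,\omega .
\end{equation}
So $X$ keeps the actions $I$ fixed, and $Y$ keeps the direction of the frequency vector fixed. In the coordinates $(n,z)$ the field $Y$ is given by $n'=0$, $z'=-|\omega|S\nabla_zJ(n,z)$. Both fields are complete on $M$, because $|\xi_*|\le C|\beta|\le C'|I|$.

\begin{definition}
A Lipschitz curve $\gamma:[0,T]\to M$ is \emph{admissible} if $\gamma'=(1-\alpha)X+\alpha Y$ almost everywhere, for some measurable $\alpha:[0,T]\to[0,1]$.
\end{definition}

\begin{enumerate}
\item[{\bf[B2]}] $X\neq Y$ on a dense subset of $M$.
\item[{\bf[B3]}] The group generated by the flows of $X$ and $Y$ has a dense orbit in $M$.
\end{enumerate}

\begin{proposition}\label{P}
Among the functions $H_0$ which satisfy {\bf[B1]} and have connected $D$, those satisfying {\bf[B2]} and {\bf[B3]} form a residual set in the Whitney $C^\infty$ topology.
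\end{proposition}

Fix a closed ball $\mathcal B$ containing $\{H_0\le0\}$ in its interior. The perturbation $H_1$ is taken from a Fr\'echet space $\mathcal P$ continuously embedded in $C^3(\T^m\times\mathcal B)$. We require that $\mathcal P$ contain the functions $\sin(k\cdot\f)$, $k\in\Z^m$, and that trigonometric polynomials in $\f$, with coefficients depending on $(I,z)$, be dense in $\mathcal P$. Examples are $C^r$ with $3\le r\le\infty$, the real functions holomorphic on a product of a complex strip and a complex ball, and the corresponding spaces of potentials $U(\f)$.

Let $E_\mu=\{H=0\}\subset\T^m\times\mathcal B$ be the energy surface, and let $\pi(\f,I,z)=(I,z)$.

\begin{theorem}\label{T1}
Assume {\bf[B1]}--{\bf[B3]}. For every $\delta>0$ there are $T>0$ and an open dense set $\mathcal O\subset\mathcal P$ with the following property. For each $H_1\in\mathcal O$ there is $c>0$ such that, whenever
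\begin{equation}\label{range}
0<\mu<c,\qquad 0<\e<c\mu,
\end{equation}
system \eqref{full} has a trajectory $\psi(t)$ in $E_\mu$ whose segment $0\le t\le T/\e$ passes within $\delta$ of every point of $E_\mu$.
\end{theorem}

\begin{theorem}\label{T2}
Assume {\bf[B1]} and {\bf[B2]}. For every admissible curve $\gamma:[0,T]\to M$ and every $\delta>0$ there is an open dense set $\mathcal O\subset\mathcal P$ with the following property. For each $H_1\in\mathcal O$ there is $c>0$ such that, under \eqref{range}, some trajectory $\psi(t)$ in $E_\mu$ satisfies
\[
|\pi\psi(t)-\gamma(\e t)|\le\delta\qquad\text{for } 0\le t\le T/\e .
\]
If $m=2$, the sets $\mathcal O$ here and in Theorem~\ref{T1} contain every potential $U(\f)\in\mathcal P$ whose non-zero Fourier modes $k$ have directions $k/|k|$ dense in the circle.
\end{theorem}

The next theorem applies to all trajectories.

\begin{theorem}\label{T3}
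Assume {\bf[B1]} and $H_1\in C^\infty$. Let $\mu_i\to0$ and $\mu_i^{3/2}\le\e_i\le\mu_i$, and let $\psi_i$ be any corresponding trajectories in $E_{\mu_i}$. For every $T$, a subsequence of the curves $\pi\psi_i(\tau/\e_i)$ converges uniformly on $[0,T]$. Every such limit is a Lipschitz curve in $\Sigma$ with
\[
z'=S\nabla_zH_0,\qquad I'\cdot\omega'\le0\qquad\text{almost everywhere.}
\]
If $m=2$ and the limit starts in $M$, then it is admissible.
\end{theorem}

\begin{remark}
A countable intersection of the sets $\mathcal O$ gives a residual set of $H_1$ which serves for all $\delta$ and $\gamma$. Hence, for $m=2$, generic smooth $H_1$ and $\mu^{3/2}\le\e\ll\mu$, the limit slow motions in $M$ are exactly the admissible curves. For $m\ge3$ a gap remains between Theorems~\ref{T2} and~\ref{T3}. Note also that $c$ depends on $\delta$: we do not claim a dense trajectory at fixed $\mu$ and $\e$.
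\end{remark}

\subsection{Example}

Let $m=2$ and $d=1$. A heavy oscillator coupled to two rotors is described by
\[
H=\frac{u^2+v^2}2+\frac12A(u)I\cdot I-1+\mu\,e^{\cos\f_1+\cos\f_2},\qquad
A(u)=\begin{pmatrix}2+\cos u&\sin u\\ \sin u&2-\cos u\end{pmatrix}.
\]
We check that the conclusion of Theorem~\ref{T1} holds for this Hamiltonian and every $\delta$. Assumption {\bf[B1]} is clear, and all Fourier coefficients of the perturbation are positive.

Put $g=\frac12\pa_uA\,I\cdot I$. The zeros of $X$ are given by $v=u+g=0$. They form an analytic set of dimension at most one in the three-dimensional manifold $M$, so their complement $M'$ is connected and dense. As $u$ varies, $A(u)I$ runs along a circle. Hence $n$ is non-constant on every trajectory of $X$ in $M'$. By analyticity, such a trajectory contains a dense set of points with $X\ne Y$ and $v\ne0$. This gives {\bf[B2]}.

Orbits of the group in {\bf[B3]} are immersed submanifolds, tangent to $X$, $Y$ and their brackets \cite{Su}. The field $X-Y$ is tangent to the ellipses $z=\mathrm{const}$, so the orbit of a point as above contains an arc of its ellipse. The function $g$ changes sign on the ellipse, so $(X-Y)g\neq0$ somewhere on this arc. There the fields $X-Y$, $X$ and $[X-Y,X]$ are independent, since their $z$-components are $0$, $(v,-u-g)$ and $(0,-(X-Y)g)$. Thus every point of $M'$ has an open orbit, and $M'$ lies in a single orbit. This gives {\bf[B3]}.

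\section{Resonant arcs and chains}\label{S3}

For $k\in\Z^m\setminus\{0\}$, motion captured by the resonance $k\cdot\omega=0$ is described by the field
\[
X_k=\Big(-\frac{k\cdot\beta}{k\cdot Ak}\,k,\ S\nabla_zH_0\Big).
\]
It preserves $k\cdot\omega$ and is tangent to $\Sigma$ where $k\cdot\omega=0$. It depends only on the direction of $k$, so it is bounded, together with its derivatives, uniformly in $k$.

An \emph{averaged arc} is a trajectory segment of $X$. A \emph{resonant arc with vector $k$} is a closed trajectory segment of $X_k$ in $M$ on which $k\cdot\omega=0$ and $k\cdot\beta<0$. All arcs have positive duration. A \emph{chain} is a continuous curve $\gamma:[0,T]\to M$ made of finitely many arcs, alternately averaged and resonant, the first and the last being averaged.

\begin{definition}
A chain is \emph{$h$-fine} if, for every $\tau\in[0,T]$, there are $m-1$ resonant arcs whose time intervals meet $[\tau-h,\tau+h]$ and whose vectors satisfy
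\[
\big|\det\big(k_1/|k_1|,\dots,k_{m-1}/|k_{m-1}|,\,n(\gamma(\tau))\big)\big|\ge\tfrac12 .
\]
\end{definition}

For a function $f$ on $\T^m$ and a unit vector $n$ put
\[
\langle f\rangle_{L,n}(\f)=\frac1{L^2}\int_{-L}^L(L-|\theta|)\,f(\f+\theta n)\,d\theta .
\]
This operation does not increase the supremum norm. It fixes $e^{il\cdot\f}$ if $l\cdot n=0$, and otherwise multiplies it by $O(|L\,l\cdot n|^{-2})$.

\begin{definition}
A resonant arc with vector $k$ is \emph{trapping} for $H_1$, with phase $\vartheta$, if
\begin{equation}\label{trap}
\liminf_{L\to\infty}\ \inf\ \big\langle -A(p)k\cdot\pa_\f H_1(\cdot,p)\big\rangle_{L,n(p)}(\f)>0 .
\end{equation}
The infimum is over all points $p$ of the arc and all $\f$ with $k\cdot\f=\vartheta \bmod 2\pi$.
\end{definition}

The condition says that the mean acceleration of the resonant phase $k\cdot\f$ is positive when this phase equals $\vartheta$. It is $C^1$-open in $H_1$.

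\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S4}

\subsection{Shadowing and construction of chains}

The first lemma says that fine chains with trapping arcs are followed by true trajectories. It is essential that $h$ depends neither on the chain nor on $H_1$.

\begin{lemma}\label{L1}
Assume {\bf[B1]}. For every compact $\mathcal K\subset M$ and $T>0$ there is $h>0$ with the following property. Let $\gamma:[0,T+1]\to\mathcal K$ be an $h$-fine chain whose resonant arcs are all trapping for $H_1\in C^3$, and let $\delta>0$. If $\mu$ and $\e/\mu$ are small enough, there is a trajectory $\psi$ in $E_\mu$ with $|\pi\psi(t)-\gamma(\e t)|\le\delta$ for $0\le t\le T/\e$.
\end{lemma}

The second lemma supplies the chains.

\begin{lemma}\label{L2}
Assume {\bf[B1]} and {\bf[B2]}. Let $\mathcal F\subset\Z^m\setminus\{0\}$ be finite and let $h>0$. Every admissible curve is a uniform limit of $h$-fine chains whose resonant arcs can be numbered, not necessarily in order of time, so that their vectors $k_j$ satisfy
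\begin{equation}\label{order}
l\cdot\omega\ne0\ \text{ on the $j$-th arc, for all } l\in\mathcal F\cup\{k_1,\dots,k_{j-1}\}.
\end{equation}
The $k_j$ can be taken from any given set of integer vectors whose directions are dense in $\mathbb S^{m-1}$.
\end{lemma}

\subsection{Combining the results}

\begin{proof}[Proof of Theorem \ref{T2}]
Extend $\gamma$ to $[0,T+1]$ by an averaged arc. Let $\mathcal K$ be a compact neighbourhood of its image, and take $h$ from Lemma~\ref{L1}. Let $\mathcal O$ consist of those $H_1$ for which some $h$-fine chain in $\mathcal K$, within $\delta/2$ of $\gamma$, has only trapping resonant arcs. This set is open, and by Lemma~\ref{L1} its elements have the required property.

To prove density, let $V\in\mathcal P$ be a trigonometric polynomial in $\f$. Apply Lemma~\ref{L2} with $\mathcal F$ the set of its non-zero modes, and put
\[
H_1=V-\sum_j\kappa^j\sin(k_j\cdot\f),\qquad\kappa>0 .
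\]
Consider \eqref{trap} on the $j$-th arc, with $\vartheta=0$. By \eqref{order}, the contributions of $V$ and of the terms with index less than $j$ tend to zero uniformly as $L\to\infty$. The $j$-th term contributes $\kappa^j\,k_j\cdot Ak_j$, and the later terms contribute $O(\kappa^{j+1})$. So $H_1\in\mathcal O$ for all small $\kappa$.

Finally let $m=2$ and $H_1=U(\f)$. Take the $k_j$ among the Fourier modes of $U$, and then replace each by the primitive vector $k$ with the same direction. On the corresponding arc $n$ is constant. The averages in \eqref{trap} converge uniformly to $-(k\cdot Ak)\,\frac{dU_k}{d\vartheta}(k\cdot\f)$, where $U_k(k\cdot\f)$ is the sum of the harmonics of $U$ parallel to $k$. The periodic function $U_k$ is not constant, so its derivative is negative at some $\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The field $X$ preserves a finite smooth measure on $\Sigma$. The field $Y/|\omega|$ preserves $dn\,dz$ and the function $J(n,z)$. This function is positive and tends to zero as $z\to\pa D$, so $M$ is exhausted by compact $Y$-invariant sets. By Poincar\'e's theorem, each of the two flows has a dense set of forward recurrent points.

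Let $W\subset M$ be open and non-empty. Let $\mathcal R$ be the open set of points reached from $W$ by following $X$ and $Y$ forward, with finitely many switches. A recurrent point of $\mathcal R$ has its backward trajectory in $\overline{\mathcal R}$. By continuity, $\overline{\mathcal R}$ is invariant under both flows in both directions of time. Then {\bf[B3]} gives $\overline{\mathcal R}=M$. By induction, any finite list of non-empty open sets is visited by one admissible curve.

Choose a finite $\delta/4$-dense subset $\{p_i\}$ of $\Sigma$, consisting of points of $M$ at which $\omega$ has rationally independent components. There is $t_0$ such that each segment $\{\f+t\omega(p_i):0\le t\le t_0\}$ is $\delta/4$-dense in $\T^m$. Take an admissible curve which passes, at interior times, within $\delta_1$ of every $p_i$. Apply Theorem~\ref{T2} to it with accuracy $\delta_1$.

For each $i$ there is then a time interval of length $t_0$ on which $\pi\psi=p_i+O(\delta_1)$ and $\dot\f=\omega(p_i)+O(\delta_1+\mu)$. Moreover $E_\mu$ lies within $O(\mu)$ of $\T^m\times\Sigma$. For small $\delta_1$ and $c$ the trajectory is therefore $\delta$-dense in $E_\mu$.
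\end{proof}

\section{Technical Results}\label{S5}

\subsection{The second variation along a chain}

Let $\gamma=(I_*,z_*):[0,T+1]\to\mathcal K$ be a chain. We parameterise it by $s\in[0,\ell]$, where $ds=|\omega|\,d\tau$. In this subsection and the next, a dot means $d/ds$. Put $q_*(s)=\int_0^sn$, and let $R_j$ be the parameter interval of the $j$-th resonant arc. Then
\begin{equation}\label{ref}
I_*=\pa_wJ(n,z_*),\qquad S\dot z_*=\nabla_zJ(n,z_*),\qquad \dot I_*=\sum_j\lambda\,\mathbf 1_{R_j}k_j ,
\end{equation}
where $\lambda(s)$ is continuous and positive on each $R_j$.

Second derivatives of $J$ are evaluated at $(n(s),z_*(s))$, and we write $B=J_{zw}$. Homogeneity in $w$ gives $J_{ww}n=0$ and $Bn=\nabla_zJ$. Put $P=J_{ww}+nn^{\mathsf T}$. Differentiating the relation $w/|w|=n(\pa_wJ,z)$ shows that $P$ is positive definite and
\begin{equation}\label{Pinv}
P^{-1}k=|\omega|^{-1}\big(Ak-(n\cdot Ak)n\big)\qquad\text{for }k\perp n .
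\end{equation}
The length $\ell$, the norms of $P^{\pm1}$, $B$, $J_{zz}$, and the Lipschitz constants of $n$ and $B$ are bounded in terms of $\mathcal K$ and $T$ only.

Let $\cD\zeta=-S\dot\zeta+J_{zz}\zeta$. Let $\Psi(s)$ be the fundamental matrix of $\cD\zeta=0$ with $\Psi(0)=\mathrm{Id}$; it is symplectic. We impose the boundary conditions that the $u$-component of $\zeta(0)$ and the $v$-component of $\Psi(\ell)^{-1}\zeta(\ell)$ vanish. They are Lagrangian, so $\cD$ is symmetric in $L^2$. Its inverse is
\[
Gf(s)=\Psi(s)\Big(\int_0^s(\Psi^{-1}Sf)_u,\ -\int_s^\ell(\Psi^{-1}Sf)_v\Big).
\]
Thus $G$ is compact and symmetric in $L^2$, and
\begin{equation}\label{G}
\|Gf\|_\infty\le C\|f\|_{L^1},\qquad \|GB\dot y\|_\infty\le C\|y\|_\infty ,
\end{equation}
with $C=C(\mathcal K,T)$. The second bound follows by integration by parts.

Let $\mathcal H$ be the Hilbert space of pairs $x=(\eta,\rho)\in L^2([0,\ell],\R^m)\times\R$ with $\int\eta=0$. We always write $y(s)=\int_0^s\eta$, so that $y(0)=y(\ell)=0$. Unlabelled norms are Hilbert norms. Define
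\[
\cQ_0(y)=\frac12\int\big(J_{ww}\dot y\cdot\dot y-GB\dot y\cdot B\dot y\big)ds,\qquad
\cQ(x)=\cQ_0(y)+\frac12\int(n\cdot\eta-\rho)^2ds .
\]
The difference $\cQ(x)-\frac12\int P\eta\cdot\eta$ is weakly sequentially continuous.

\begin{lemma}\label{L3}
There is $h=h(\mathcal K,T)>0$ such that for every $h$-fine chain there are $c_0,C_0>0$ with
\[
\cQ(x)+C_0\sum_j\int_{R_j}(k_j\cdot y)^2ds\ \ge\ c_0\|x\|^2\qquad\text{for all }x\in\mathcal H .
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_*$ be the subspace on which $k_j\cdot y=0$ on $R_j$ for every $j$. We first show that $\cQ>0$ on $\mathcal H_*\setminus\{0\}$. Write $y=fn+y^\perp$ with $f=n\cdot y$. Both summands satisfy the conditions defining $\mathcal H_*$, because $k_j\cdot n=0$ on $R_j$.

The first summand is an infinitesimal reparameterisation. Indeed, differentiating \eqref{ref} gives
\[
\cD(f\dot z_*)+B\tfrac{d}{ds}(fn)=0,\qquad J_{ww}\tfrac{d}{ds}(fn)+B^{\mathsf T}(f\dot z_*)=f\dot I_* .
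\]
So the bilinear form of $\cQ_0$ pairs $fn$ with any $\tilde y$ to give $\frac12\int f\dot I_*\cdot\dot{\tilde y}$. By \eqref{ref} this vanishes on $\mathcal H_*$. Hence $\cQ_0(y)=\cQ_0(y^\perp)$.

Since the chain is $h$-fine, for each $s$ there are $m-1$ vectors $k_j$ such that $k_j\cdot y^\perp$ vanishes somewhere within $Ch$ of $s$. Together with $n\cdot y^\perp=0$ and the determinant condition, this gives $\|y^\perp\|_\infty\le C\sqrt h\,\|\dot y^\perp\|$. Using $n\cdot\dot y^\perp=-\dot n\cdot y^\perp$ and \eqref{G}, we obtain
\[
\cQ_0(y^\perp)\ge c\|\dot y^\perp\|^2-C\|y^\perp\|_\infty^2-C\|y^\perp\|_\infty\|\dot y^\perp\|\ge\tfrac c2\|\dot y^\perp\|^2
\]
for small $h$. All constants here depend only on $\mathcal K$ and $T$. If $\cQ(x)\le0$, it follows that $y^\perp=0$ and $\dot f=\rho$. The boundary conditions then force $x=0$.

Suppose the lemma fails. Then there are unit vectors $x_i$ with $\cQ(x_i)+i\sum_j\int_{R_j}(k_j\cdot y_i)^2\le1/i$. Any weak limit lies in $\mathcal H_*$ and has $\cQ\le0$, so it is zero. Then $\|\eta_i\|\to1$ and $\cQ(x_i)=\frac12\int P\eta_i\cdot\eta_i+o(1)$ is bounded below by a positive number, a contradiction.
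\end{proof}

\subsection{Proof of Lemma \ref{L1}}

Take $h$ from Lemma~\ref{L3}. From now on constants may depend on the chain and on $H_1$, and $o(1)$ refers to the limit $\mu+\e/\mu\to0$.

\medskip\noindent\textbf{Step 1. The Maupertuis principle.}
For small $\mu$ and $z$ in a compact subset of $D$, let $J_\mu(\f,w,z)$ be the maximum of $w\cdot I$ over the convex body $\{I:H(\f,I,z)\le0\}$. The maximiser is $I=\pa_wJ_\mu$, and $w=a\,\pa_IH$ with $a>0$. The derivatives of $J_\mu$ in $\f$, $z$ and $\mu$ are those of $H$ multiplied by $-a$. Therefore $J_\mu=J+\mu J^1$, where $J^1$ is $C^2$ in $(\f,w,z,\mu)$ and
\begin{equation}\label{J1}
J^1\big|_{\mu=0}=-\frac{|w|}{|\omega|}H_1 .
\end{equation}
To fix the parameterisation we use the Lagrangian
\[
\Lambda(\f,w,\sigma,z)=J_\mu(\f,w,z)+\tfrac12(|w|-\sigma)^2 .
\]
Suppose that a number $\sigma$ and a curve $(q,z)$ with Lipschitz $\dot q\neq0$ satisfy
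\begin{equation}\label{EL}
\frac d{ds}\pa_w\Lambda=\frac1\e\pa_\f\Lambda,\qquad S\dot z=\nabla_z\Lambda,\qquad\int(|\dot q|-\sigma)\,ds=0,
\end{equation}
where $\Lambda$ is evaluated at $(q/\e,\dot q,\sigma,z)$. The quantity $\dot q\cdot\pa_w\Lambda-\Lambda=\frac12(|\dot q|^2-\sigma^2)$ has derivative $-\nabla_z\Lambda\cdot\dot z=0$. So $|\dot q|\equiv\sigma$ and $\pa_w\Lambda=\pa_wJ_\mu$. It follows that $(q/\e,\pa_w\Lambda,z)$ is a trajectory of \eqref{full} in $E_\mu$, with slow time given by $d\tau=|\dot q|\,|\pa_IH|^{-1}ds$.

It therefore suffices to solve \eqref{EL} on $[0,\ell]$ with $\dot q-n$ and $z-z_*$ uniformly $o(1)$.

\medskip\noindent\textbf{Step 2. Elimination of the slow variables.}
Write $\Xi=(\eta,\rho,\zeta)$ and expand
\begin{align*}
\Lambda(\f,n+\eta,1+\rho,z_*+\zeta)={}&J+I_*\cdot\eta+\nabla_zJ\cdot\zeta+\tfrac12J_{ww}\eta\cdot\eta+\tfrac12(n\cdot\eta-\rho)^2\\
&+B\eta\cdot\zeta+\tfrac12J_{zz}\zeta\cdot\zeta+N_0(s,\Xi)+\mu J^1 ,
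\end{align*}
where $N_0=O(|\Xi|^3)$. Let $\chi$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put
\[
N(s,\f,\Xi)=\chi(|\Xi|/r)\,(N_0+\mu J^1).
\]
For $\mu\le r^3$ we have $|\pa_\Xi^2N|\le Cr$, with $C$ independent of $r$. The small number $r$ is fixed before $\mu$ and $\e$. Then $\pa_\f N$ and $\pa_\f\pa_\Xi N$ are $O(\mu)$, and so are $N$ and $\pa_\Xi N$ at $\Xi=0$.

For a continuous curve $\f(s)$, a point $x\in\mathcal H$ and $\zeta$ in the domain of $\cD$, set
\[
\Phi(\f,x,\zeta)=\int\Big(I_*\cdot\eta+\tfrac12J_{ww}\eta\cdot\eta+\tfrac12(n\cdot\eta-\rho)^2+B\eta\cdot\zeta+\tfrac12\cD\zeta\cdot\zeta+N\Big)ds .
\]
Critical points in $\zeta$ solve
\begin{equation}\label{zeta}
\zeta=-G(B\eta+\pa_\zeta N).
\end{equation}
For small $r$ the right side is a contraction. So there is a unique solution $\zeta(\f,x)$. It is uniformly Lipschitz in $x$, and $\|\zeta\|_\infty\le C(\|x\|+\mu)$. Let $\cA(\f,x)$ be the critical value.

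We need to compare $\cA$ with $\Phi$ at a fixed $\zeta$. Let $\zeta=\zeta(\f,x)$ and $\tilde\zeta=\zeta(\tilde\f,\tilde x)$, and put
\[
b=\|\tilde\eta-\eta\|_{L^1}+|\tilde\rho-\rho|+\mu\int\mathrm{dist}_{\T^m}(\tilde\f,\f)\,ds .
\]
By \eqref{G} and \eqref{zeta}, both $\|\tilde\zeta-\zeta\|_\infty$ and $\|\cD(\tilde\zeta-\zeta)\|_{L^1}$ are $O(b)$. Taylor's formula at the critical point $\tilde\zeta$ gives
\begin{equation}\label{env}
\cA(\tilde\f,\tilde x)=\Phi(\tilde\f,\tilde x,\zeta)+O(b^2).
\end{equation}
In particular, first derivatives of $\cA$ can be computed with $\zeta$ held fixed. Write
\begin{equation}\label{split}
\cA(\f,x)=\int I_*\cdot\eta\,ds+\cQ(x)+\mathcal E(\f,x).
\end{equation}
The derivative $\pa_x\mathcal E$ is represented by $(\pa_\eta N-B^{\mathsf T}G\pa_\zeta N,\ \int\pa_\rho N)$, so it is $Cr$-Lipschitz in $x$. At $x=0$ both $\mathcal E$ and $\pa_x\mathcal E$ are $O(\mu)$.

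\medskip\noindent\textbf{Step 3. The obstacle problem.}
Since $k_j\cdot\beta<0$, the derivative $k_j\cdot n$ of $k_j\cdot q_*$ is positive just before $R_j$, zero on $R_j$ and negative just after it. Choose disjoint closed intervals $W_j\subset(0,\ell)$, with $R_j$ interior to $W_j$, such that $k_j\cdot q_*$ attains its maximum $m_j$ over $W_j$ exactly on $R_j$. Let $\vartheta_j$ be the phase from \eqref{trap}, and choose
\[
c_j\in[m_j,m_j+2\pi\e)\quad\text{with}\quad c_j/\e=\vartheta_j\bmod2\pi .
\]
Put $q=q_*+y$. We minimise $F(x)=\cA(q/\e,x)$ over
\[
\mathcal V=\{x\in\mathcal H:\ \|x\|\le r_0,\ \ k_j\cdot q\le c_j\text{ on }W_j\text{ for all }j\}.
\]
Here $r_0\le1$ is fixed so that $\|x\|\le r_0$ implies $C_0|k_j\cdot y|\le\lambda$ on $R_j$.

The set $\mathcal V$ is weakly compact and contains $0$. Weak convergence of $x$ implies uniform convergence of $q$. By \eqref{env}, $\cA$ is continuous in $\f$, uniformly in $x$. For fixed $\f$ and small $r$, the functional $\frac12\int P\eta\cdot\eta+\rho^2+\mathcal E$ is continuous and convex, and it differs from $\cA$ by a weakly sequentially continuous one. Hence $F$ is weakly lower semicontinuous on $\mathcal V$, and a minimiser exists.

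On $R_j$ the constraint gives $k_j\cdot y\le2\pi\e$. By \eqref{ref},
\[
\int I_*\cdot\eta=-\sum_j\int_{R_j}\lambda\,k_j\cdot y\ \ge\ \sum_j\int_{R_j}\lambda\,|k_j\cdot y|-C\e\ \ge\ C_0\sum_j\int_{R_j}(k_j\cdot y)^2-C\e .
\]
For small $r$, Lemma~\ref{L3} and \eqref{split} now give $F(x)\ge\frac12c_0\|x\|^2-C\mu$ on $\mathcal V$. Since $F(0)=O(\mu)$, the minimiser satisfies
\begin{equation}\label{small}
\|x\|+\|y\|_\infty+\|\zeta\|_\infty=O(\sqrt\mu).
\end{equation}
So the constraint $\|x\|\le r_0$ is inactive. Moreover, any \emph{contact point}, that is, any $s\in W_j$ with $k_j\cdot q(s)=c_j$, lies within $o(1)$ of $R_j$.

Define the momentum of the minimiser by
\begin{equation}\label{mom}
\hat I=I_*+P\eta-\rho n+B^{\mathsf T}\zeta+\pa_\eta N .
\end{equation}
We have $\int(\hat I\cdot\dot{\tilde y}+\e^{-1}\pa_\f N\cdot\tilde y)\ge0$ for all test functions $\tilde y$ such that $k_j\cdot\tilde y\le0$ near the contact points in $W_j$. Therefore $\hat I$ has bounded variation, and
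\begin{equation}\label{VI}
d\hat I=\e^{-1}\pa_\f N\,ds+\sum_jk_j\,d\nu_j ,
\end{equation}
where $\nu_j$ is a finite non-negative measure on the set of contact points in $W_j$. We take $\hat I$ continuous from the right.

\medskip\noindent\textbf{Step 4. A uniform bound on the velocity.}
The force in \eqref{VI} is of order $\mu/\e$, which can be arbitrarily large. To pass from \eqref{small} to a pointwise bound we use the periodicity in $\f$.

Let $[s_1,s_2]$ meet at most one interval $W_j$. Fix $e\in\Z^m$, with $k_j\cdot e\le0$ if $W_j$ is met. We claim that
\begin{equation}\label{mono}
e\cdot\hat I(s_2)\le e\cdot\hat I(s_1)+C\sqrt\mu .
\end{equation}
Put $\Delta=\e/\sqrt\mu$. By \eqref{VI}, $e\cdot d\hat I\le C(\mu/\e)\,ds$ on $[s_1,s_2]$. This proves \eqref{mono} when $s_2-s_1\le2\Delta$.

Otherwise let $\Theta$ be the continuous function which vanishes outside $[s_1,s_2]$, equals $1$ on $[s_1+\Delta,s_2-\Delta]$, and is linear on the two remaining ramps. The competitor $\tilde y=y+2\pi\e\Theta e$, with the same $\rho$, belongs to $\mathcal V$. Off the ramps it has the same velocity as $y$ and the same angles modulo $2\pi$. On the ramps the velocity changes by $\pm2\pi\sqrt\mu\,e$, and the change of angles alters $N$ by $O(\mu)$. In \eqref{env} we have $b=O(\e)$. Minimality gives
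\[
0\le2\pi\sqrt\mu\Big(\int_{s_1}^{s_1+\Delta}e\cdot\hat I-\int_{s_2-\Delta}^{s_2}e\cdot\hat I\Big)+O(\mu\Delta+\e^2).
\]
So the mean of $e\cdot\hat I$ over the second ramp exceeds its mean over the first by at most $C\sqrt\mu$. Applying the case already proved within each ramp yields \eqref{mono}.

Cover $[0,\ell]$ by finitely many relatively open intervals, each meeting at most one $W_j$, so that those containing $0$ or $\ell$ meet none. On each interval, \eqref{mono} holds for $e$ in a fixed basis of $\R^m$. On the end intervals it holds for $-e$ as well.

By \eqref{small} and \eqref{mom}, $\|\hat I-I_*\|=O(\sqrt\mu)$. So every interval of length $\mu^{1/3}$ contains a point where $\hat I-I_*=O(\mu^{1/3})$. Compare an arbitrary $s$, by means of \eqref{mono}, with such points on its left and on its right; near $0$ and $\ell$ one side suffices. Since $I_*$ is Lipschitz, we get $\|\hat I-I_*\|_\infty=O(\mu^{1/3})$. As $|\pa_\eta N|\le Cr|\Xi|+O(\mu)$, formula \eqref{mom} gives
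\[
\|\eta\|_\infty=O(\mu^{1/3}).
\]
Thus $\chi=1$ near the minimiser. With $\sigma=1+\rho$ and $z=z_*+\zeta$, we have $\hat I=\pa_w\Lambda$ and $\pa_\f N=\mu\,\pa_\f J^1$. Equation \eqref{zeta} and the variation of $\rho$ give the last two equations of \eqref{EL}. The first will follow from \eqref{VI} once we show that there are no contact points.

\medskip\noindent\textbf{Step 5. The ceilings are not touched.}
Suppose that $s_0\in W_j$ is a contact point. Write $k=k_j$ and $\f_0=q(s_0)/\e$, so that $k\cdot\f_0=\vartheta_j\bmod2\pi$.

Solving $\hat I=\pa_w\Lambda$ expresses $\dot q$ as a $C^1$ function of $(\hat I,\f,\sigma,z)$. Its derivative in $\hat I$ is the positive definite matrix $\Lambda_{ww}^{-1}$. Hence the term $k\,d\nu_j$ in \eqref{VI} can only increase $k\cdot\dot q$. The chain rule gives the following inequality of measures on $W_j$:
\begin{equation}\label{acc}
d(k\cdot\dot q)\ \ge\ \Big(\frac\mu\e\,k\cdot\Lambda_{ww}^{-1}\big(\pa_\f J^1-(\dot q\cdot\pa_\f)\pa_wJ^1\big)-C\Big)ds .
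\end{equation}
The constant $C$ accounts for $\dot z$. To justify the chain rule, mollify $\nu_j$ in \eqref{VI}, keep $\f(s)$ and $z(s)$ unchanged, and pass to the limit.

Let $p$ be the point of the $j$-th resonant arc whose parameter is nearest to $s_0$. With all coefficients evaluated at $p$ and $\mu=0$, put
\[
f(\f)=k\cdot P^{-1}\big(\pa_\f J^1-(n\cdot\pa_\f)\pa_wJ^1\big).
\]
By \eqref{Pinv} and \eqref{J1},
\[
f=-|\omega|^{-2}Ak\cdot\pa_\f H_1+n\cdot\pa_\f g
\]
with $g$ bounded uniformly in $p$. Integration by parts gives $\langle n\cdot\pa_\f g\rangle_{L,n}=O(1/L)$. By \eqref{trap} we can fix $L$ and $a_0>0$, independently of $\mu$, $\e$ and $s_0$, such that $\langle f\rangle_{L,n}(\f_0)\ge a_0$.

For $s=s_0+\e\theta$ with $|\theta|\le L$, Step 4 gives $\dot q=n(p)+o(1)$ and $q/\e=\f_0+\theta n(p)+o(1)$. Since $\e/\mu=o(1)$, the density on the right of \eqref{acc} equals $\frac\mu\e\big(f(\f_0+\theta n)+o(1)\big)$. Therefore
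\begin{align*}
k\cdot\big(q(s_0+\e L)+q(s_0-\e L)-2q(s_0)\big)
&=\int_{|s-s_0|\le\e L}(\e L-|s-s_0|)\,d(k\cdot\dot q)\\
&\ge\e\mu L^2\big(a_0+o(1)\big)>0 .
\end{align*}
This is impossible, since $s_0\pm\e L\in W_j$ and $k\cdot q\le k\cdot q(s_0)$ on $W_j$.

Thus all $\nu_j$ vanish. Then $\hat I$ and $\dot q$ are Lipschitz, and \eqref{EL} holds. By Step 1 the lemma is proved. \qed

\subsection{Proof of Lemma \ref{L2}}

We may assume that $h$ is small. Call a chain \emph{good} if it satisfies \eqref{order} for some numbering, its vectors lie in the given set, and its resonant arcs last less than $h/4$. Call a point of $M$ \emph{regular} if $X\neq Y$ there and $\omega$ has rationally independent components. Regular points are dense by {\bf[B2]}. We use two observations.

\begin{enumerate}
\item[(i)] Move the initial point of a good chain slightly, keeping the vectors and the durations of its resonant arcs. Since $k\cdot\beta\ne0$, each resonance is still reached, transversally and at a nearby time. So the chain varies continuously and stays good. The construction can also be run backwards. Hence the position at any fixed time outside the resonant arcs covers an open set, and can be made regular by an arbitrarily small change.

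\item[(ii)] Let $a\perp\omega(p)$ and $a\cdot\beta(p)<0$. If the direction of $k$ is close to that of $a$, the averaged trajectory through $p$ crosses $k\cdot\omega=0$ close to $p$, and a resonant arc with vector $k$ can be started there. By \eqref{xi}, $\xi_*\cdot\beta=-\xi_*\cdot A\xi_*$. So if $\xi_*(p)\ne0$ we may take $a=\xi_*(p)$, and then $X_k$ is as close to $Y(p)$ as we wish at the start of the arc.
\end{enumerate}

\noindent\textbf{Approximation by good chains.}
The class of uniform limits of good chains contains the averaged arcs, and is preserved by appending an averaged arc. We show that it is also preserved by appending a trajectory segment $\Gamma$ of $Y$ such that
\begin{equation}\label{short}
\xi_*(p)\cdot(Xn)(\tilde p)<0\qquad\text{for all }p,\tilde p\in\Gamma .
\end{equation}

Approximate the preceding curve by a good chain ending at a regular point. Let $\Gamma_\kappa$ be the trajectory segment of $(1-\kappa)Y+\kappa X$ which starts at this point and has the duration of $\Gamma$. For small $\kappa>0$ it is close to $\Gamma$. Since $n$ is constant along $Y$, it also misses the resonances of $\mathcal F$ and of the vectors used so far.

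Divide its time interval into steps of length $\Delta$. At the beginning of each step, start a resonant arc by (ii) with $a=\xi_*$, making the errors in (ii) smaller than $\Delta^2$. Follow this arc for the time $(1-\kappa)\Delta$, and follow $X$ for the rest of the step. As $\Delta\to0$ these curves converge to $\Gamma_\kappa$.

On each new resonant arc $X_k-Y=O(\Delta)$, so $n$ changes by $O(\Delta^2)$. On each new averaged arc, by \eqref{short}, $k\cdot n/|k|$ decreases by at least $c\kappa\Delta$ for every new vector $k$. For small $\Delta$, each new resonant arc therefore misses the resonances of the earlier new ones. Numbering the new arcs after the old ones, in order of time, gives a good chain.

Piecewise constant functions with values in $\{0,1\}$ are weak-$*$ dense among the controls $\alpha$. So every admissible curve is a uniform limit of finite concatenations of segments of $X$ and $Y$, beginning with $X$. Cut the segments of $Y$ into very short pieces, and follow $X$ instead on each piece which starts where $|\xi_*|$ is below a small threshold. This changes the curve arbitrarily little. The remaining pieces satisfy \eqref{short}, because $\xi_*\cdot Xn=-\xi_*\cdot A\xi_*/|\omega|$. Hence every admissible curve is a limit of good chains.

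\medskip\noindent\textbf{Making a good chain fine.}
Choose a finite $h/2$-dense set of times interior to the averaged arcs. For each of them choose an orthonormal basis of $n^\perp$, and assign to its $m-1$ vectors distinct times very close to the chosen one.

We treat all these times in turn. By (i), make the current point regular. There $\beta\notin\R\omega$, so some $a\perp\omega$ with $a\cdot\beta<0$ is close to the assigned vector or to its negative. Insert by (ii) a resonant arc so short that it misses all resonances used so far, including those of $\mathcal F$, and give it the last number. By (i) the rest of the chain persists, stays good and moves arbitrarily little. The final chain is $h$-fine. \qed

\subsection{Proof of Theorem \ref{T3}}

We drop the index $i$. Put $a_j=K^{-(m+2)(m+2-j)}$ for $0\le j\le m+1$, where $K$ is defined by $a_1=\mu^{1/8}$. Thus $K$ is a negative power of $\mu$, and $a_{j+1}=K^{m+2}a_j$. Call $\omega$ \emph{$j$-resonant} if $|k\cdot\omega|\le a_j$ for $j$ linearly independent integer vectors with $|k|\le K$. The symbol $\Delta$ now denotes the increment over an interval of slow time.

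Let $\Gamma\subset\R^m$ be a subspace. Suppose that on some interval $|k\cdot\omega|\ge a_1$ for all integer $k\notin\Gamma$ with $|k|\le K$. The component of $I'$ orthogonal to $\Gamma$ involves only harmonics $k\notin\Gamma$. Integrate those with $|k|\le K$ by parts, using $\e\f'=\omega+O(\mu)$ and $(I',z')=O(\mu/\e)$. Bound the others using the smoothness of $H_1$. This gives
\begin{equation}\label{av}
\mathrm{dist}(\Delta I,\Gamma)\le C\Big(\frac\mu{a_1}+\frac{\mu^2}{\e a_1^2}\Delta\tau+\mu\,\Delta\tau\Big)\le C\big(a_0+\mu^{1/4}\Delta\tau\big).
\end{equation}

Fix $p\in\Sigma$ and a small $\kappa>0$. Consider only intervals on which $(I,z)$ stays within $\kappa$ of $p$, and let $\mu$ be small depending on $\kappa$. The constants below do not depend on $p$ or $\kappa$. With $A$ and $\beta$ evaluated at $p$,
\begin{equation}\label{lin}
\Delta\omega=A\Delta I+\beta\Delta\tau+O\big(\kappa(|\Delta I|+\Delta\tau)\big).
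\end{equation}
The set $\mathcal C=\{\xi:\xi\cdot(A\xi+\beta)\le0\}$ is compact and convex. We claim that if $\omega$ is never $(j+1)$-resonant in the interior of the interval, where $0\le j\le m$, then
\begin{equation}\label{ind}
\mathrm{dist}(\Delta I,\Delta\tau\,\mathcal C)\le C(\kappa\Delta\tau+K^ma_j).
\end{equation}
For $j=0$ this follows from \eqref{av} with $\Gamma=\{0\}$.

Assume the claim for $j-1$. Split the interval into stretches, ending a stretch when $\omega$ has moved a distance $a_{j+1}/(4K)$ from its value at the start of that stretch. If a stretch contains no $j$-resonant time, the inductive hypothesis applies to it.

Otherwise let $\tau_1$ and $\tau_2$ be its first and last $j$-resonant times. Let $\Gamma$ be spanned by $j$ vectors realising the resonance at $\tau_1$. These vectors satisfy $|k\cdot\omega|\le a_{j+1}$ on the whole stretch. So every integer $k\notin\Gamma$ with $|k|\le K$ satisfies $|k\cdot\omega|\ge a_{j+1}$ there. In particular \eqref{av} holds, and the vectors realising the resonance at $\tau_2$ also span $\Gamma$.

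Independent integer vectors have Gram determinant at least one. Hence the projection of $\omega$ on $\Gamma$ is $O(K^ma_j)$ at both $\tau_1$ and $\tau_2$. By \eqref{av} and \eqref{lin}, on $[\tau_1,\tau_2]$ we have
\[
\Delta I=\xi_\Gamma\Delta\tau+O(\kappa\Delta\tau+K^ma_j),
\]
where $\xi_\Gamma\in\Gamma$ is defined by $A\xi_\Gamma+\beta\perp\Gamma$. Clearly $\xi_\Gamma\in\mathcal C$. The inductive hypothesis applies before $\tau_1$ and after $\tau_2$. By convexity of $\mathcal C$, \eqref{ind} holds on each stretch.

On every stretch except the last, \eqref{lin} and \eqref{ind} give $\frac14K^{m+1}a_j=|\Delta\omega|\le C(\Delta\tau+K^ma_j)$. So $K^ma_j\le C\Delta\tau/K\le\kappa\Delta\tau$ on these stretches. Summing over all stretches proves the claim.

For $j=m$ the hypothesis is empty, and \eqref{ind} reads $\mathrm{dist}(\Delta I,\Delta\tau\,\mathcal C)\le C\kappa\Delta\tau+o(1)$. The Arzel\`a--Ascoli argument gives a convergent subsequence and shows that every limit is Lipschitz. Letting $\kappa\to0$, we get $I'\cdot(AI'+\beta)\le0$ wherever the limit is differentiable. The equation for $z$ passes to the limit, so $AI'+\beta=\omega'$.

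The limit lies in $\Sigma$, so $\omega\cdot I'=0$. Since $|I'|\le C|\beta|\le C'|I|$, a limit which starts in $M$ stays there. For $m=2$ the set $\mathcal C\cap\omega^\perp$ is the segment $[0,\xi_*]$, so the limit is admissible. \qed

\subsection{Proof of Proposition \ref{P}}

Locally write the directions of $w$ as $(x,1)$ with $x\in\R^{m-1}$, and put $F(x,z)=J((x,1),z)$. By Legendre duality, the jets of $F$ vary freely with those of $\Sigma$. The gradient $F_x$ consists of components of $I$, which are conserved by $X$. After multiplying $X$ and $Y$ by the same positive function, which does not change the orbits, we have
\[
Y=(0,-S\nabla_zF),\qquad X-Y=(b,0),\qquad b=-F_{xx}^{-1}\,YF_x .
\]
Let $\nu=\dim M$ and $r=2\nu$. Consider three semi-algebraic conditions on the jet of $F$:
\begin{enumerate}
\item[(a)] $\nabla_zF=0$;
\item[(b)] $\nabla_zF\ne0$ and $YF_x=Y^2F_x=0$;
\item[(c)] $YF_x\ne0$, and the fields $\mathrm{ad}_Y^j(X-Y)$, $0\le j\le2r$, do not span the tangent space.
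\end{enumerate}
Conditions (a) and (b) have codimensions $2d\ge2$ and $2(m-1)\ge2$. We show that (c) has codimension greater than $\nu$.

Let a non-zero covector annihilate the fields in (c) at $(x_0,z_0)$, and let $(\alpha(t),\lambda(t))$ be its transport by the flow of $Y$. Then the derivatives of $\alpha(t)\cdot b(t)$ of order at most $2r$ vanish at $t=0$. The function $\lambda(t)$ is determined by $\lambda(0)$ and $F(x_0,\cdot)$, and $d\alpha/dt=\lambda\cdot S\nabla_zF_x$. Fix the covector and distinguish two cases.

Suppose first that all derivatives of $\alpha$ of order at most $r$ vanish at $0$. Then $\lambda(0)\ne0$. This imposes at least $r$ linear conditions on the jet of $F_x(x_0,\cdot)$. They are independent, because each involves a derivative of higher order than the preceding ones.

Suppose instead that one of these derivatives is non-zero. Then the vanishing of the derivatives of $\alpha\cdot b$ imposes at least $r$ independent linear conditions on the jet of $b(t)$. Since $YF_x\ne0$, this jet depends submersively on the jet of $F_{xx}(x_0,\cdot)$, which does not enter $\alpha$.

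The covector has $\nu-1$ parameters up to scaling. So (c) has codimension at least $r-\nu+1>\nu$.

Apply Thom's transversality theorem to $H_0$ on $\{I\ne0\}$. For generic $H_0$, condition (c) never occurs, and the closed set where (a) or (b) holds lies in a countable union of submanifolds of $M$ of codimension at least two. Its complement $M'$ is connected and dense, because $M$ is connected.

The trajectory of $Y$ through any point of $M'$ contains arbitrarily close points with $YF_x\ne0$. At these points $X\ne Y$, which gives {\bf[B2]}. The brackets span the tangent space there, so the orbit is open \cite{Su}. Hence $M'$ lies in a single orbit, which gives {\bf[B3]}. \qed

\end{document}
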